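\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\DK}{\mathbb D_{(k)}}
\newcommand{\K}{\mathcal K}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\X}{\mathcal X}
\newcommand{\er}{\mathcal E}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{General Fractional Calculus, Fisher--KPP Fronts, and Nonlinear Renewal Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
Running head:\quad ``Fronts with Memory''

\begin{abstract}
We find the long-time behavior of solutions of the equation $\DK u=\Delta u+f(u)$ in $\Rn$, where $\DK$ is a general fractional derivative and $f$ is a Fisher--KPP nonlinearity. For every nonincreasing Sonine kernel $k$ vanishing at infinity, and in every dimension, a solution with compactly supported initial data converges uniformly to a travelling wave. In the direction $e$, the wave is located at
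$$
ct-\frac{n+2}{2\lambda}\log t+\sigma (e)-\frac{(n+2)\sqrt\pi}{\lambda^2\sqrt{Dt}}+O(t^{-1/2-\varepsilon}),
$$
where $c,\lambda ,D$ are given explicitly by the Laplace transform of $k$. This proves, for equations with memory, the universal expansion predicted by Ebert and van Saarloos, and extends it to all dimensions. The result follows from a theorem on nonlinear space-time renewal equations, which also covers the classical Fisher--KPP equation, the Diekmann--Thieme epidemic model, and the rightmost particle of a branching subdiffusion.
\end{abstract}

\section{INTRODUCTION}

The general fractional calculus of Kochubei \cite{K} deals with the operator
\begin{equation}
(\DK u)(t)=\frac{d}{dt}\int_0^tk(t-\tau )u(\tau )\,d\tau -k(t)u(0).
\end{equation}
Under assumptions on the Laplace transform $\K (p)$ of $k$, it is proved in \cite{K} that $\DK$ has a right inverse and leads to well-behaved relaxation and heat equations. The relaxation function then takes the place of the exponential as the waiting time law of a renewal process. We use the following weaker assumption.

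\begin{description}
\item[(*)] The function $k\ge 0$ is locally integrable and nonincreasing, $k(t)\to 0$ as $t\to \infty$, and $k*\varkappa =1$ for some locally integrable $\varkappa \ge 0$.
\end{description}

It holds for all the kernels of \cite[Section 3]{K}, in particular for the Caputo kernel $t^{-\alpha}/\Gamma (1-\alpha )$. No scaling property is required.

The next step after relaxation, diffusion, and linear growth \cite{KK} is to combine diffusion with saturating growth:
\begin{equation}\label{kpp}
\DK u=\Delta u+f(u),\quad t>0,\ x\in \Rn ;\qquad u(0,x)=u_0(x).
\end{equation}
Here $u_0\not\equiv 0$ is continuous and compactly supported, $0\le u_0\le 1$, and $f$ satisfies the conditions of Kolmogorov, Petrovskii and Piskunov \cite{KPP}:
\begin{equation}\label{f}
f\in C^2[0,1],\quad f(0)=f(1)=0,\quad f>0\text{ on }(0,1),\quad f'\le f'(0).
\end{equation}
Put $\Psi (p)=p\K (p)$ and
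\begin{equation}\label{const}
\omega (l)=\Psi^{-1}\bigl(l^2+f'(0)\bigr),\qquad c=\min_{l>0}\frac{\omega (l)}l=\frac{\omega (\lambda )}\lambda ,\qquad D=\frac12\omega''(\lambda ).
\end{equation}
Since $k$ may decay arbitrarily slowly, it is not clear how much of the theory of invasion fronts survives. One would like to know whether there are a decreasing profile $\Phi$ and a function $\sigma$ on the unit sphere such that, with
\begin{equation}\label{X}
\X (t,e)=ct-\frac{n+2}{2\lambda}\log t+\sigma (e)-\frac{(n+2)\sqrt\pi}{\lambda^2\sqrt{Dt}},
\end{equation}
the following statements hold.

(A) $u(t,x)-\Phi \bigl(|x|-\X (t,x/|x|)\bigr)\to 0$ uniformly in $x\ne 0$, as $t\to \infty$.

(B) For each $\theta \in (0,1)$, the points where $u(t,x)=\theta$ satisfy $|x|=\X (t,x/|x|)+\Phi^{-1}(\theta )+o(t^{-1/2})$.

For the ordinary time derivative and $n=1$, (A) is Bramson's theorem \cite{Br}. For $n\ge 2$ the logarithmic term is due to G\"artner \cite{Ga}; for convergence see \cite{U,Du,RRR}. Ebert and van Saarloos \cite{EvS} found the last term of \eqref{X} for $n=1$ by formal asymptotics. They predicted that it is the same for all pulled fronts, including those of equations with memory kernels. It was proved for the classical one-dimensional equation by Nolen, Roquejoffre and Ryzhik \cite{NRR2}; see \cite{Gr1} for the next term. The logarithmic term is also known for branching random walks \cite{Ai}, for nonlocal dispersal \cite{Gr2,Ro}, and for a class of solutions of higher order equations \cite{AS}.

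Less is known in the presence of memory. For integral equations of renewal type, spreading speeds and travelling waves go back to Diekmann \cite{D1,D2} and Thieme \cite{T}; see also \cite{TZ,Bi}. For \eqref{kpp} with the Caputo derivative and $n=1$, Ishii \cite{I} constructed the candidate limit profiles and studied convergence to them numerically. Bistable profiles are considered in \cite{KI}.

In this paper we prove (A) and (B) for every kernel satisfying $(*)$ and every $n$ (Theorem 2). They are deduced from a result on general nonlinear renewal equations (Theorem 1). The ordinary derivative is covered too, and even in that case we do not know of an earlier proof of (B) for $n\ge 2$.

The idea of viewing the nonlinearity as an absorbing boundary for the linearized equation comes from \cite{EvS,HNRR,NRR1,NRR2}. Our equations have neither a semigroup property in the variable $u$ nor parabolic regularity estimates. We use instead a random walk in space-time. It supplies large-scale regularity, and by stopping it we compare the solution with a single exact wave.

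Section 2 introduces the renewal equation and the walk, and Section 3 the wave. In Section 4 we describe the solution ahead of the front, and in Section 5 we locate the front. Section 6 treats the problem \eqref{kpp} and its probabilistic meaning.

\section{Renewal Equation and Random Walk}

Let $b\ge 1$, and let $u$ be a Borel function with values in $[0,b]$ such that
\begin{equation}\label{ren}
u(t,x)=h(t,x)+\int_0^t\int_{\Rn}J(\tau ,\xi )\,g(u(t-\tau ,x-\xi ))\,d\xi \,d\tau
\end{equation}
for all $t>0$, $x\in \Rn$. We set $u=h=0$ for $t\le 0$. In Sections 2--5 we assume the following.

\begin{description}
\item[(**)] $J$ is a probability density on $(0,\infty )\times \Rn$. The function $g\in C^2[0,b]$ satisfies $g(0)=0$, $g(1)=1$, $g(u)>u$ on $(0,1)$, and $0\le g'\le g'(0)=m$. There are a unit vector $e$, a vector $\mathbf c$, and $\lambda ,\mu >0$ such that $\widehat J=me^{\lambda e\cdot (\xi -\tau \mathbf c)}J$ obeys
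$$
\iint \widehat J=1,\qquad \iint (\xi -\tau \mathbf c)\widehat J=0,\qquad \iint e^{\mu (\tau +|\xi |)}\widehat J<\infty .
$$
The function $h$ is positive on a set of positive measure, and
$$
0\le e^{\lambda e\cdot (x-t\mathbf c)}h(t,x)\le Ce^{-\mu (t+|x|)}.
$$
\end{description}

To interpret the conditions on $\widehat J$, define $\Omega (\theta )$ by $m\iint e^{\theta \cdot \xi -\Omega (\theta )\tau}J=1$. They hold, with $\mathbf c=\nabla \Omega (\lambda e)$, if $\Omega (le)/l$ attains its minimum at $l=\lambda$ and $(\lambda e,\Omega (\lambda e))$ is interior to the domain of convergence of this integral. Put
\begin{equation}\label{D}
\bar\tau =\iint \tau \widehat J,\qquad D=\frac1{2\bar\tau}\iint \bigl(e\cdot (\xi -\tau \mathbf c)\bigr)^2\widehat J.
\end{equation}

Pass to the frame moving with velocity $\mathbf c$. Choose linear coordinates there, the first being $D^{-1/2}e\cdot (x-t\mathbf c)$, in which the spatial covariance matrix of $\widehat J$ is scalar. This preserves $(**)$ and replaces $\lambda$ by $\lambda \sqrt D$. Thus in the proofs we assume that
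\begin{equation}\label{norm}
\mathbf c=0,\qquad e=e_1,\qquad \E \xi =0,\qquad \E \xi_i\xi_j=2\bar\tau \delta_{ij},\qquad D=1,
\end{equation}
where $(\tau ,\xi )$ is a random vector with the density $\widehat J$. Decreasing $\mu$, we also assume that $\mu \le \lambda /2$ and $\E e^{-\tau +\mu |\xi |}<1$.

We write $x=(x_1,x')$, $\nabla'=\nabla_{x'}$, $\langle x\rangle =(1+|x|^2)^{1/2}$, and $y^\pm =\max (\pm y,0)$. The letters $C,c_0$ stand for positive constants that may change, and $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$. Let $Z_i=(T_i,S_i)$ be the sum of $i$ independent copies of $(\tau ,\xi )$, and let
$$
Pw(t,x)=\E\, w(t-\tau ,x-\xi ).
$$
Set $v=e^{\lambda x_1}u$, $q=e^{\lambda x_1}h$, and $\rho =g(u)/(mu)$, with $\rho =1$ where $u=0$. Then \eqref{ren} becomes
\begin{equation}\label{v}
v=q+P(\rho v),\qquad (mb)^{-1}\le \rho \le 1,\qquad 1-\rho \le Cu.
\end{equation}

\begin{lem}
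We have
\begin{equation}\label{apr}
v\le C\min \bigl(1,e^{\lambda x_1},e^{t-\mu |x|}\bigr),\qquad |v-Pv|\le C\min (1,e^{-\mu x_1}).
\end{equation}
\end{lem}

{\it Proof}. Iterate the inequality $u\le h+mJ*u$. The remainder after $j$ steps is at most $be^{pt}(m\iint e^{-p\tau}J)^j$, which tends to zero if $p$ is large. Hence $v\le \sum_{j\ge 0}P^jq$. This sum is bounded, since $q\le Ce^{-\mu t}1_{\{t>0\}}$ and the renewal measure of $(T_j)$ is uniformly bounded on unit intervals. The bound $q\le Ce^{t-\mu |x|}$ and the choice of $\mu$ give $v\le Ce^{t-\mu |x|}$. Clearly $v\le be^{\lambda x_1}$. Finally, $(1-\rho )v\le C\min (1,e^{-\lambda x_1})\le Ce^{-\mu x_1}$, and the last estimate follows from \eqref{v}. $\qquad \blacksquare$

\medskip
For a small $\delta >0$, let $P_0$ be defined like $P$, with the expectation restricted to the event $|(\tau ,\xi )|\le t^\delta$. For bounded $w$ we have $(P-P_0)w=O(t^{-\infty})$. Give the derivative $\partial_t^i\partial_x^\alpha$ the weight $2i+|\alpha |$. By Taylor's formula and \eqref{norm},
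\begin{equation}\label{tay}
P_0w-w=\bar\tau (\Delta -\partial_t)w+\Lambda w+\ldots ,\qquad \Lambda =\E \Bigl[\tau (\xi \cdot \nabla )\partial_t-\frac16(\xi \cdot \nabla )^3\Bigr].
\end{equation}
The operator $\Lambda$ has weight 3. The omitted terms are bounded by the derivatives of $w$ of weights $4,\ldots ,8$ in the ball of radius $t^\delta$ about $(t,x)$, plus $O(t^{-\infty})$ times those of weights $0,\ldots ,3$.

The variables $|Z_i-\E Z_i|/\sqrt i$ have a uniformly bounded exponential moment. Therefore, for each $\delta >0$, outside an event of probability $O(t^{-\infty})$,
\begin{equation}\label{dev}
|Z_i-Z_{i-1}|\le t^\delta ,\qquad |Z_i-\E Z_i|\le t^\delta \sqrt i\qquad \text{for all }1\le i\le t.
\end{equation}
The next two lemmas are versions of standard facts about random walks.

\begin{lem}
For $\zeta \in \mathbb R^{1+n}$, the total variation distance between the laws of $Z_j$ and $Z_j+\zeta$ is at most $C(1+|\zeta |)/\sqrt j$.
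\end{lem}

{\it Proof}. The density $\widehat J*\widehat J$ dominates a nonzero nonnegative continuous function. So the law of $Z_2$ is a mixture, one component of which is uniform on a cube. Except with exponentially small probability, $Z_j$ then contains at least $c_0j$ independent uniform summands. Their sum has independent coordinates, with unimodal densities bounded by $C/\sqrt j$. A shift by $\zeta$ changes its law by at most $C|\zeta |/\sqrt j$. $\qquad \blacksquare$

\medskip
Let $t$ be large, and let
\begin{equation}\label{par}
0<\vartheta \le 0.01,\qquad \delta =\vartheta /10,\qquad L=t^{1/2-\vartheta},\qquad |l|\le 3t^\delta ,\qquad l<x_1<L.
\end{equation}
Put $\zeta_i=(t,x)-Z_i$, and let $Y_i$ be the first spatial coordinate of $\zeta_i$. Denote by $\nu$ the first $i$ for which $Y_i\notin (l,L)$, or $T_i>t/2$, or $i\ge L^2t^\delta$.

\begin{lem}
There is an event $G$ of probability $1-O(t^{-\infty})$ on which
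\begin{description}
\item[(i)] $Y_\nu \in [l-t^\delta ,l]$ (left exit) or $Y_\nu \in [L,L+t^\delta ]$ (right exit);
\item[(ii)] $T_i+|S_i|^2\le Ct^{2\delta}i$ for all $i\le \nu$;
\item[(iii)] $Y_i\le 3t^\delta$ for at most $t^{3\delta}$ indices $i\le \nu$.
\end{description}
Moreover,
\begin{equation}\label{ruin}
\PP [G,\ \text{right exit}]\le C(x_1^++t^\delta )/L,\qquad \E \nu \le C(x_1^++t^\delta )L.
\end{equation}
\end{lem}

{\it Proof}. On the event \eqref{dev} we have (ii), the steps are at most $t^\delta$, and $T_\nu \le Ct^{3\delta}L^2<t/2$. By the central limit theorem, for large $r$ a block of $\lceil r^2\rceil$ steps lowers $Y_i$ by more than $6r$ with probability at least $c_0$. Taking $r=L$ and consecutive blocks, we see that $Y_i$ stays in $(l,L)$ for $L^2t^\delta$ steps with probability $O(t^{-\infty})$. Next take $r=t^\delta$ and start a block at every $\lceil r^2\rceil$-th visit to $(-\infty ,3t^\delta ]$. By the strong Markov property, (iii) fails with probability $O(t^{-\infty})$. Removing these events defines $G$.

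Since $\nu \le t$, the complement of $G$ contributes $O(t^{-\infty})$ to the moments of $Y_\nu$, by the Cauchy--Schwarz inequality. Let $p$ be the probability in \eqref{ruin}. The martingales $Y_i$ and $Y_i^2-2\bar\tau i$ give
$$
x_1=\E Y_\nu \ge pL-4t^\delta -1,\qquad 2\bar\tau \E \nu \le \E Y_\nu^2\le 4pL^2+16t^{2\delta}+1.\qquad \blacksquare
$$

\medskip
We will use this lemma as follows. Let $w,F\ge 0$ be bounded by $C(1+|x_1|)$, and let $w\le Pw+F$ on $[t/2,t]\times \{l<x_1<L\}$. Then optional stopping yields
\begin{equation}\label{stop}
w(t,x)\le \E \Bigl[w(\zeta_\nu )+\sum_{i<\nu}F(\zeta_i);\ G\Bigr]+O(t^{-\infty}).
\end{equation}

\section{Travelling Wave}

In the moving frame a wave is a fixed point of the order preserving operator
$$
\mathcal N\phi (z)=\iint J(\tau ,\xi )g(\phi (z-\xi_1))\,d\xi \,d\tau =m^{-1}e^{-\lambda z}P\bigl(e^{\lambda z}g(\phi )\bigr).
$$
Here $P$ acts on functions of $z=x_1$ alone.

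We need an auxiliary function. Put $\gamma =\mu /2$, $\varphi_0(z)=\gamma^{-1}[\log (1+e^{\gamma z})-1]$, and $\varphi =\varphi_0^+$. Then $z-\gamma^{-1}\le \varphi (z)\le z^+$. The function $\varphi_0$ is convex, with $\varphi_0''\ge c_0e^{-\gamma |z|}$. Since $\xi_1$ is centered and nondegenerate,
\begin{equation}\label{phi}
\E \varphi (z\pm \xi_1)\ge \varphi (z)+c_0e^{-\gamma z}\qquad \text{whenever }\varphi (z)>0.
\end{equation}

The construction of waves by monotone iteration is classical \cite{D1,TZ}. We repeat it because we need two terms of the asymptotics.

\begin{prop}
There is a continuous nonincreasing solution of $\Phi =\mathcal N\Phi$ with $\Phi (-\infty )=1$, such that $W(z)=e^{\lambda z}\Phi (z)$ satisfies, for some constant $w_0$,
\begin{equation}\label{W}
W(z)=z+w_0+O(z^{-1/2}),\quad z\to \infty ;\qquad |W-PW|\le C\min (1,e^{-\mu z}).
\end{equation}
\end{prop}

{\it Proof}. Let $\psi (z)=z+1-e^{-\gamma z}$. Then $P\psi =\psi -c_0e^{-\gamma z}$ and $\psi^-\le Ce^{-2\gamma z}$. Hence there is $z_0>0$ such that on $[z_0,\infty )$ we have $P(\psi^+)\le \psi^+$ and the function $(1+\psi )e^{-\lambda z}$ decreases. Since $g(u)\le \min (1,mu)$ on $[0,1]$, the nonincreasing function
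$$
\overline\Phi (z)=\min \bigl\{1,(1+\psi^+(z))e^{-\lambda (z-z_0)}\bigr\}
$$
satisfies $\mathcal N\overline\Phi \le \overline\Phi$.

Let $\underline\Phi (z)=\varphi (z-z_1)e^{-\lambda (z-z_0)}$. We have $g(u)\ge mu-Cu^2$ and
$$
e^{-\lambda z}\varphi^2(z-z_1)\le Ce^{-\lambda z_1}e^{-\gamma (z-z_1)}.
$$
Thus \eqref{phi} shows that $\mathcal N\underline\Phi \ge \underline\Phi$ for large $z_1$. Also $\underline\Phi \le \overline\Phi$ for large $z_1$.

The iterates $\mathcal N^j\overline\Phi$ decrease to a nonincreasing fixed point $\Phi \ge \underline\Phi$. It is continuous, being a convolution of an integrable and a bounded function. The limit $\Phi (-\infty )\in (0,1]$ is fixed by $g$, so it equals 1. After a translation of $\Phi$, the function $\widetilde W=W-z$ is bounded on $[0,\infty )$. The second estimate in \eqref{W} follows from $0\le PW-W\le CP(e^{\lambda z}\Phi^2)$.

Let $\chi (y)=\E (y-\xi_1)^+-y^+$. This function is nonnegative, nonzero, and exponentially decaying at $\pm \infty$, and $(\chi *\widetilde W)''=PW-W$ in the sense of distributions. Being bounded on $[0,\infty )$, the function $\chi *\widetilde W$ therefore converges exponentially fast as $z\to \infty$. Next, for $j=\lfloor z\rfloor$ we have $\widetilde W=P^j\widetilde W+O(z^{-\infty})$ on $[z/2,2z]$, by \eqref{dev}. By Lemma 2,
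$$
|\widetilde W(z)-\widetilde W(z-y)|\le C(1+|y|)z^{-1/2},\qquad |y|\le z/2.
$$
Thus $\widetilde W(z)\int \chi =(\chi *\widetilde W)(z)+O(z^{-1/2})$, which gives \eqref{W}. $\qquad \blacksquare$

\medskip
For $0<A\le 1$ put
$$
W_A(x_1)=e^{\lambda x_1}\Phi (x_1-\lambda^{-1}\log A)=AW(x_1-\lambda^{-1}\log A).
$$
Then $W_A\le W$, $W_A\le e^{\lambda x_1}$, $|W_A-PW_A|\le Ce^{-\mu x_1}$, and
\begin{equation}\label{WA}
W_A(x_1)=A\bigl(x_1+w_0-\lambda^{-1}\log A+O(x_1^{-1/2})\bigr),\qquad x_1\ge 1,
\end{equation}
uniformly in $A$. Since $g$ has the Lipschitz constant $m$,
\begin{equation}\label{sub}
|v-W_A|\le P|v-W_A|+q,\qquad t>0.
\end{equation}

\section{Leading Edge}

Let $\beta =(n+1)/2$, $\Gamma_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and
$$
H(t,x)=x_1t^{-\beta -1/2}e^{-|x|^2/4t}=-2(4\pi )^{n/2}\partial_1\Gamma_t(x).
$$
In this section $\vartheta =0.01$ and $\delta =0.001$.

\begin{lem}
For every $N$ and all $t\ge 1$, $x\in \Rn$,
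\begin{equation}\label{up}
v\le Ct^{-\beta -1/2}(x_1^++t^\delta ),\qquad v\le C_Nt^{-\beta}\langle x/\sqrt t\rangle^{-N}.
\end{equation}
\end{lem}

{\it Proof}. Let $N\ge n+6$, $\eta =(x+3t^\delta e_1)/\sqrt t$, $F(\eta )=\eta_1e^{-|\eta |^2/4}$, and
$$
\overline v=t^{-\beta}\bigl[(2-t^{-1/4})F(\eta )+\kappa t^{\delta -1/2}\langle \eta \rangle^{-N}\bigr].
$$
Since $H$ solves the heat equation, as $t\to \infty$ we have
\begin{equation}\label{bar}
t^{\beta +3/2-\delta}(\partial_t-\Delta )\overline v=\tfrac14t^{1/4-\delta}F+6\delta \,\partial_1F+\kappa F_1+o(1)\langle \eta \rangle^{-N},
\end{equation}
where $F_1=(\delta -\beta -\frac12-\frac12\eta \cdot \nabla -\Delta )\langle \eta \rangle^{-N}$. Outside a ball, $F_1\ge 2\langle \eta \rangle^{-N}$.

On the strip $0\le \eta_1\le 1$ we have $\partial_1F>0$. Fix $\kappa >0$ so small that $6\delta \,\partial_1F+\kappa F_1>0$ on this strip. The same sum is at least $\kappa \langle \eta \rangle^{-N}$ for large $|\eta |$. On the remaining compact part of $\{\eta_1\ge 1\}$, the first term in \eqref{bar} tends to $+\infty$ uniformly. So the expression \eqref{bar} is at least $c_0\langle \eta \rangle^{-N}$ for $\eta_1\ge 0$ and large $t$. Derivatives of $\overline v$ of weight $j$ are $O(t^{-\beta -j/2}\langle \eta \rangle^{-N})$. Hence \eqref{tay} gives, in the same region,
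$$
\overline v-P_0\overline v\ge c_0t^{-\beta -3/2+\delta}\langle \eta \rangle^{-N}.
$$

By \eqref{v} and \eqref{apr}, $v-P_0v\le q+C\min (e^{-\mu t^\delta},e^{t-\mu |x|})$, which decays faster than any power of $t+|x|$. Thus, for a large $t_0$,
$$
v-P_0v\le \overline v-P_0\overline v\qquad \text{on }\Pi =\{t>t_0,\ x_1>-t^\delta \}.
$$
A step of $P_0$ from $\Pi$ ends in $\Pi'=\{t>t_0/2,\ x_1>-3t^\delta \}$, where $F(\eta )\ge 0$. Outside $\Pi$ the function $v$ decays faster than any power of $t+|x|$, by \eqref{apr}. So $v\le C_1\overline v$ on $\Pi'\setminus \Pi$ for some $C_1\ge 1$.

The bounded function $w=(v-C_1\overline v)^+1_\Pi$ now satisfies $w\le Pw$. Therefore $w\le C\PP [T_j<t]\to 0$ as $j\to \infty$. This proves \eqref{up} in $\Pi$. Elsewhere it follows from the rapid decay just noted. $\qquad \blacksquare$

\medskip
The next lemma compares $P$ with the Dirichlet heat semigroup $U_t$ of the half-space $\{x_1>0\}$. Each application gains a fixed power of $t$.

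\begin{lem}
Let $0<\kappa'<\kappa <1$. Let $R$ be a bounded Borel function on $\mathbb R^{1+n}$ such that, for large $t$,
\begin{description}
\item[(i)] $|R|\le Ct^{-\beta -\kappa +0.03}$, and $|R|\le C_Nt^{-\beta}\langle x/\sqrt t\rangle^{-N}$ for every $N$;
\item[(ii)] $|R|\le Ct^{-\beta -\kappa}$ if $x_1\le 4t^\delta$;
\item[(iii)] $|R-PR|\le Ct^{-\beta -\kappa -1}$ if $x_1\ge 2t^\delta$.
\end{description}
Then there are $a\in \mathbb R$ and $\mathbf b\in \mathbb R^{n-1}$ such that, uniformly for $x_1>0$,
$$
R=aH+\mathbf b\cdot \nabla'H+O(t^{-\beta -\kappa'}).
$$
\end{lem}

{\it Proof}. For large $s$ put
$$
\er =s^{-\beta -\kappa},\qquad \ell =s^{0.4},\qquad j=\lceil s^{0.88}\rceil ,\qquad d=s^{0.46}.
$$
We first show that
\begin{equation}\label{one}
|R(t,\cdot )-U_{t-s}R(s,\cd��)|\le C\er \qquad \text{for }s\le t\le 4s,\ x_1>0.
\end{equation}

Apply \eqref{stop} to $|R|$, with $l=3t^\delta$ and $s/2\le t\le 4s$. The left exit and the sum over $i<\nu$ contribute $O(\er )$, by (ii) and (iii). The right exit contributes $O(\er s^{0.03}x_1/s^{0.49})$, by (i) and \eqref{ruin}. Thus
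\begin{equation}\label{lin}
|R(t,x)|\le C\er (1+x_1^+/d),\qquad s/2\le t\le 4s.
\end{equation}
For $x_1\notin (l,L)$ this follows directly from (i) and (ii).

Let $\Sigma =[s/2,4s]\times \{x_1\ge d/2\}$. By \eqref{dev}, except with probability $O(s^{-\infty})$, the first $j$ steps of the walk move it by $O(s^{0.88})$ in time and by $O(s^{0.45})$ in space. Hence (iii) gives $|R-P^iR|\le C\er$ on $\Sigma$ for all $i\le j$. With $i=j$, Lemma 2 and (i) yield
\begin{equation}\label{lip}
|R(\zeta )-R(\widetilde\zeta )|\le C\er \bigl(1+s^{-0.41}|\zeta -\widetilde\zeta |\bigr),\qquad \zeta ,\widetilde\zeta \in \Sigma .
\end{equation}
Now let $s\le t\le 4s$, $x_1\ge d$, $0\le r\le \ell^2$, $|y|\le \ell$. Take $i=\lfloor r/\bar\tau \rfloor$, so that $\E |Z_i-(r,y)|\le C\ell$. We have $R(t,x)=\E R((t,x)-Z_i)+O(\er )$, and \eqref{lip} gives
\begin{equation}\label{osc}
|R(t,x)-R(t-r,x-y)|\le C\er .
\end{equation}

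Fix a smooth probability density $\chi_0$ supported in $(0,1)\times \{|y|<1\}$. Let $\widetilde R$ be the convolution of $R$ with $\ell^{-n-2}\chi_0(r/\ell^2,y/\ell )$. For $s\le t\le 4s$ the function $\widetilde R$ obeys \eqref{lin}. Also $|\widetilde R-R|\le C\er$, by \eqref{osc} if $x_1\ge d$ and by \eqref{lin} otherwise. Derivatives of $\widetilde R$ of weight $i$ are $O(\er s^{0.03}\ell^{-i})$. Since convolution commutes with $P$, we get from (iii) and \eqref{tay} that
$$
|(\partial_t-\Delta )\widetilde R|\le C\er (s^{-1}+s^{0.03}\ell^{-3})\le C\er /s,\qquad x_1\ge d.
$$
The function $U_{t-s}\widetilde R(s,\cdot )$ obeys \eqref{lin} as well, because affine functions solve the heat equation. So the difference $\widetilde R(t,\cdot )-U_{t-s}\widetilde R(s,\cdot )$ is $O(\er )$ for $0<x_1\le d$. By the maximum principle it is $O(\er )$ for $x_1\ge d$. This proves \eqref{one}.

Increasing $\kappa'$ slightly, assume that $\kappa'\ne 1/2$. For a large $t_0$ put $t_i=2^it_0$, $r_0=R(t_0,\cdot )$, and $r_i=R(t_i,\cdot )-U_{t_{i-1}}R(t_{i-1},\cdot )$. Both terms of $r_i$ satisfy the second bound in (i). Interpolating between that bound, with $N$ large, and \eqref{one}, we find that
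$$
|r_i(y)|\le Ct_i^{-\beta -\kappa'}\langle y/\sqrt{t_i}\rangle^{-n-4}.
$$
If $2t_I\le t\le 4t_I$, then \eqref{one} gives $R(t,\cdot )=\sum_{i\le I}U_{t-t_i}r_i+O(t^{-\beta -\kappa})$. The kernel of $U_{t-t_i}$ is
\begin{multline*}
-\int_{-y_1}^{y_1}\partial_1\Gamma_{t-t_i}(x_1-z,x'-y')\,dz\\
=(4\pi )^{-n/2}y_1\,(H-y'\cdot \nabla'H)(t,x)+O\bigl(y_1(|y|^2+t_i)t^{-\beta -1}\bigr).
\end{multline*}
Therefore $U_{t-t_i}r_i=a_iH+\mathbf b_i\cdot \nabla'H+O(t_i^{1-\kappa'}t^{-\beta -1})$, with constants $a_i=O(t_i^{-\kappa'})$ and $\mathbf b_i=O(t_i^{1/2-\kappa'})$. Recall that $H=O(t^{-\beta})$ and $\nabla'H=O(t^{-\beta -1/2})$. Summing the geometric series, we obtain the assertion with $a=\sum a_i$. We take $\mathbf b=\sum \mathbf b_i$ if $\kappa'>1/2$, and $\mathbf b=0$ otherwise. $\qquad \blacksquare$

\begin{prop}
There is $a>0$ such that $v=aH+O(t^{-\beta -0.02})$, uniformly for $x_1>0$.
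\end{prop}

{\it Proof}. By Lemmas 1 and 4, we may apply Lemma 5 to $v$ with $\kappa =0.03$. This gives the expansion with some $a\ge 0$. Suppose that $a=0$. Then \eqref{up} and dominated convergence in the variable $x/\sqrt t$ show that
\begin{equation}\label{zero}
\int_{\Rn}x_1^+v(t,x)\,dx\to 0,\qquad t\to \infty .
\end{equation}
This integral is locally bounded in $t$, by \eqref{apr}.

Put $\varphi_*(x)=\varphi (x_1-z_1)$. Since $\rho^{-1}-1\le Ce^{-\lambda x_1}$, it follows from \eqref{phi} that, for a large $z_1$,
$$
\rho (t,x)\,\E \varphi_*(x+\xi )\ge \varphi_*(x)\qquad \text{for all }t,x.
$$
Let $v_0=q$, $v_{j+1}=P(\rho v_j)$, and $I_j=\iint v_j\varphi_*\,dx\,dt$. Then $v\ge \sum v_j$ and $I_{j+1}\ge I_j$. Since $v_j\ge (mb)^{-j}P^jq$ and $\PP [\xi_1>0]>0$, some $I_j$ is positive.

For $j\le N$, the part of $I_j$ that comes from $t>2\bar\tau N$ is at most
$$
\iint q(t,x)\,\E \bigl[|x+S_j|;\ t+T_j>2\bar\tau N\bigr]\,dx\,dt=O(N^{-\infty}).
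$$
Summing over $j\le N$, we get $\int_0^{2\bar\tau N}\int x_1^+v\,dx\,dt\ge c_0N$ for large $N$. This contradicts \eqref{zero}. $\qquad \blacksquare$

\section{Position of the Front}

The wave prescribes a boundary value on $\{x_1=0\}$ for the next term of the expansion of $v$. Put
$$
A(t,x')=at^{-\beta -1/2}e^{-|x'|^2/4t},\qquad \kappa_*=\frac{(n+2)\sqrt\pi}\lambda .
$$

\begin{prop}
There is a smooth function $V_1$ on $\{t\ge 2\}$, whose derivatives of weight $j\ge 0$ are $O(t^{-\beta -(j+1)/2}\log t)$ uniformly in $x$, such that
\begin{equation}\label{tr}
V_1(t,0,x')=A\,(w_0-\lambda^{-1}\log A),\qquad \nabla V_1(t,0)=-\kappa_*at^{-\beta -1}e_1.
\end{equation}
The function $V=aH+V_1$, extended by zero to $t<2$, satisfies for large $t$
\begin{equation}\label{res}
|V-PV|\le Ct^{-\beta -2}\log t,\qquad x\in \Rn ,
\end{equation}
\begin{equation}\label{sec}
|v-V|\le Ct^{-\beta -0.5004},\qquad x_1\ge t^{0.001}.
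\end{equation}
\end{prop}

{\it Proof}. We keep $\vartheta =0.01$, $\delta =0.001$. Fix a point $(t,x)$ with $t^\delta \le x_1\le 4t^\delta$, and freeze the number $A=A(t,x')$. By \eqref{sub}, we can apply \eqref{stop} to $w=|v-W_A|$ with $l=-t^\delta$. The source $q$ and the left exit contribute $O(t^{-\infty})$, since $w\le Ce^{\lambda x_1}$. At a right exit we have $T_\nu +|S_\nu |^2\le Ct^{0.983}$. So Proposition 2 and \eqref{WA} give, uniformly in $x'$,
$$
v(\zeta_\nu )=AY_\nu +O(Lt^{-\beta -0.508}),\qquad W_A(Y_\nu )=AY_\nu +O(t^{-\beta -1/2}\log t).
$$
By \eqref{ruin}, $w(t,x)\le Ct^{-\beta -0.507}$. Using \eqref{WA} again, we obtain
\begin{equation}\label{bc}
v=A\,(x_1+w_0-\lambda^{-1}\log A)+O(t^{-\beta -0.5005}),\qquad t^\delta \le x_1\le 4t^\delta .
\end{equation}

Let us construct $V_1$. Consider the real solution of the one-dimensional heat equation
$$
B(t,y)=-\frac4{\sqrt\pi}\int_{-\infty}^\infty \theta^2\log (-i\theta )\,e^{i\theta y-t\theta^2}d\theta ,
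$$
where $\log (-i\theta )=\log |\theta |-\frac{i\pi}2\operatorname{sgn}\theta$. It has the form $t^{-3/2}[B_0(y/\sqrt t)\log t+B_1(y/\sqrt t)]$. The functions $B_0,B_1$ and all their derivatives are bounded. They decay exponentially at $+\infty$, as one sees by moving the contour to $\operatorname{Im}\theta =1$. From $\int \theta^2e^{-\theta^2}d\theta =\sqrt\pi /2$ and $\int |\theta |^3e^{-\theta^2}d\theta =1$ we get
\begin{equation}\label{B}
B(t,0)=t^{-3/2}(\log t+\mathrm{const}),\qquad \partial_yB(t,0)=-2\sqrt\pi \,t^{-2}.
\end{equation}

Since $\partial_tH=\Delta H$, we have $\Lambda H=\bar\tau p_3(\nabla )H$ for a homogeneous cubic polynomial $p_3$. Set
$$
V_1=at\,p_3(\nabla )H+a\frac{n+2}{2\lambda}B(t,x_1)\,t^{-(n-1)/2}e^{-|x'|^2/4t}+p_2(\nabla )\Gamma_t,
$$
where the homogeneous quadratic polynomial $p_2$ is chosen as follows. On $\{x_1=0\}$, the second summand supplies exactly the term with $\log t$ in $A(w_0-\lambda^{-1}\log A)$. Hence the first two summands miss the trace required in \eqref{tr} by a function
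$$
t^{-\beta -1/2}p(x'/\sqrt t)\,e^{-|x'|^2/4t},
$$
where $p$ is an even polynomial of degree at most 2. The traces of $\partial_1^2\Gamma_t$ and of $\partial_i\partial_j\Gamma_t$, $i,j\ge 2$, span all such functions. So $p_2$ can be chosen to give the required trace.

The first and third summands of $V_1$ are even in $x$, and their gradients vanish at $x=0$. Thus \eqref{B} gives the second formula in \eqref{tr}. The bounds for the derivatives are clear. Since $(\Delta -\partial_t)V_1=-ap_3(\nabla )H$, the term $a\Lambda H$ cancels in \eqref{tay}, which proves \eqref{res}.

Consider $R=(v-V)1_{\{t\ge 2,\ x_1\ge t^\delta \}}$. For $t^\delta \le x_1\le 4t^\delta$ we have
$$
V=Ax_1+V_1(t,0,x')+O(t^{-\beta -1+\delta}\log t).
$$
By \eqref{tr} and \eqref{bc}, the condition (ii) of Lemma 5 holds for all $\kappa \le 0.5005$. So does (iii), by \eqref{apr} and \eqref{res}; the cutoff adds only $O(t^{-\infty})$. The second bound in (i) follows from \eqref{up} and the decay of $B_0,B_1$.

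By Proposition 2, $R=O(t^{-\beta -\alpha})$ with $\alpha =0.02$. Whenever this holds with $0<\alpha \le 0.46$, apply Lemma 5 with $\kappa =\alpha +0.03$, $\kappa'=\alpha +0.02$. The coefficient of $H$ must vanish, since $R=o(t^{-\beta})$. Hence $\alpha$ may be replaced by $\alpha +0.02$. In finitely many steps we reach $\alpha =0.48$. A last application, with $\kappa =0.5005$, gives
$$
R=\mathbf b\cdot \nabla'H+O(t^{-\beta -0.5004}).
$$
The function $\mathbf b\cdot \nabla'H$ solves the heat equation, is even in $x$, and vanishes for $x_1=0$. Adding it to $V_1$ preserves the bounds for the derivatives, \eqref{tr}, and \eqref{res}, and yields \eqref{sec}. $\qquad \blacksquare$

\medskip
We now state the main result on the equation \eqref{ren} in the original coordinates.

\begin{teo}
Suppose that $(**)$ holds, and let $D$ be given by \eqref{D}. There is a continuous nonincreasing function $\Phi$, independent of $h$, with $\Phi (-\infty )=1$, $\Phi (+\infty )=0$, and
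\begin{equation}\label{tw}
\Phi (z)=\iint J(\tau ,\xi )\,g\bigl(\Phi (z-e\cdot (\xi -\tau \mathbf c))\bigr)\,d\xi \,d\tau ,
\end{equation}
which has the following property. There is $\sigma \in \mathbb R$ such that, for large $t$ and $|x|\le t^\varepsilon$,
\begin{equation}\label{main}
|u(t,t\mathbf c+x)-\Phi (z)|\le Ct^{-1/2-\varepsilon}e^{-\lambda z},
\end{equation}
where $\varepsilon >0$ is an absolute constant and
$$
z=e\cdot x+\frac{n+2}{2\lambda}\log t-\sigma +\frac{(n+2)\sqrt\pi}{\lambda^2\sqrt{Dt}}.
$$
\end{teo}

{\it Proof}. Assume \eqref{norm}, and take $\Phi$ from Proposition 1. This time we use Lemma 3 with $\vartheta =0.0002$, $\delta =\vartheta /10$, $l=-2t^\delta$. Fix a large $t$ and a point $x$ with $|x|\le t^\delta$. Put
$$
A_*=at^{-\beta -1/2}e^{-\kappa_*/\sqrt t},\qquad Q(r,y)=V(r,y)-V(t,0)-A_*y_1,
$$
and $w=|v-W_{A_*}-Q|$. By \eqref{tr}, $\nabla V(t,0)=A_*e_1+O(t^{-\beta -3/2})$. The explicit form of $H$ and Taylor's formula for $V_1$ therefore give
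\begin{equation}\label{Q}
|Q(r,y)|\le Ct^{-\beta -3/2}(|y_1|+\log t)(1+|y|^2+t-r),\qquad t/3\le r\le t.
\end{equation}

Let $t/2\le r\le t$. If $y_1>3t^\delta$, then $v-Pv$ and $W_{A_*}-PW_{A_*}$ are $O(t^{-\infty})$, while $Q-PQ=V-PV$. Thus at the point $(r,y)$ we have
\begin{equation}\label{out}
w\le Pw+Ct^{-\beta -2}\log t.
\end{equation}
If $y_1\le 3t^\delta$, we use \eqref{sub} instead and get
\begin{equation}\label{in}
w\le Pw+|Q|+P|Q|+O(t^{-\infty}).
\end{equation}
We estimate the terms in \eqref{stop}, bearing in mind that $\E \nu \le Ct^{1/2-9\delta}$ by \eqref{ruin}.

The steps governed by \eqref{out} contribute at most $Ct^{-\beta -3/2}$.

Suppose that $G$ occurs, $i\le \nu$, and $Y_i\le 3t^\delta$. By \eqref{Q} and Lemma 3(i),(ii),
$$
(|Q|+P|Q|)(\zeta_i)\le Ct^{-\beta -3/2+3\delta}(1+\nu ).
$$
There are at most $t^{3\delta}$ such indices, by Lemma 3(iii). At a left exit, $w\le |Q|+O(t^{-\infty})$. So the left exit and the steps governed by \eqref{in} together contribute at most
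$$
Ct^{-\beta -3/2+6\delta}\,\E (1+\nu )\le Ct^{-\beta -1-3\delta}.
$$

At a right exit,
$$
w(\zeta_\nu )\le |v-V|(\zeta_\nu )+|V(t,0)+A_*Y_\nu -W_{A_*}(Y_\nu )|.
$$
The first term is $O(t^{-\beta -1/2-20\delta})$, by \eqref{sec}. Since $A_*=A(t,0)(1+O(t^{-1/2}))$, the second is $O(t^{-\beta -1/2}L^{-1/2})$, by \eqref{tr} and \eqref{WA}. The probability of a right exit is $O(t^{-1/2+11\delta})$, so its contribution is $O(t^{-\beta -1-9\delta})$.

Finally, $|Q(t,x)|\le Ct^{-\beta -3/2+3\delta}$. We have shown that
$$
|v(t,x)-W_{A_*}(x_1)|\le Ct^{-\beta -1-3\delta}.
$$
Multiply this by $e^{-\lambda x_1}=A_*^{-1}e^{-\lambda z}$, where $z=x_1-\lambda^{-1}\log A_*$. We obtain \eqref{main} for $D=1$, with $\sigma =\lambda^{-1}\log a$. Undoing the change of coordinates gives the general statement, for instance with $\varepsilon =10^{-5}$. $\qquad \blacksquare$

\medskip
{\it Remark}. The constants in Lemma 4 and in the error term of Proposition 2 depend on $u$ and $h$ only through the constants in $(**)$. Those of the present section depend, in addition, only on a positive lower bound for $a$. We have not tried to optimize $\varepsilon$.

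\section{$\DK$-Fisher--KPP Equation and Branching Renewal Processes}

We return to the problem \eqref{kpp}. Under the assumption $(*)$,
$$
\Psi (p)=\int_0^\infty (1-e^{-ps})\,(-dk(s))
$$
is a Bernstein function, and $1/\Psi$ is the Laplace transform of $\varkappa$. Hence $\Psi$ is an increasing concave bijection of $(0,\infty )$. The function $\omega$ in \eqref{const} is then strictly convex and superlinear, with $\omega (0)>0$. So $\lambda$ exists and is unique, $c=\omega'(\lambda )$, and
\begin{equation}\label{disp}
\Psi (c\lambda )=\lambda^2+f'(0),\qquad c\Psi'(c\lambda )=2\lambda ,\qquad D=\frac{2-c^2\Psi''(c\lambda )}{2\Psi'(c\lambda )}.
\end{equation}

Adapting the definition in \cite{K}, we call a measurable function $u$ with values in $[0,1]$ a {\it solution} of \eqref{kpp} if its Laplace transform in $t$ satisfies, for each $p>0$,
\begin{equation}\label{LT}
\Psi (p)\widetilde u(p,\cdot )-\K (p)u_0=\Delta \widetilde u(p,\cdot )+\widetilde{f(u)}(p,\cdot )
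\end{equation}
in the sense of distributions. Functions equal almost everywhere are identified.

\begin{teo}
Suppose that $(*)$ and \eqref{f} hold. Let $u_0\not\equiv 0$ be continuous and compactly supported, with $0\le u_0\le 1$. Then the problem \eqref{kpp} has a unique solution $u$, and it is continuous. There are a profile $\Phi \in C^2(\mathbb R)$, independent of $u_0$, with $\Phi'<0$, $\Phi (-\infty )=1$, $\Phi (+\infty )=0$,
\begin{equation}\label{prof}
\Phi''(z)+c\int_0^\infty k(s)\Phi'(z+cs)\,ds+f(\Phi (z))=0,
\end{equation}
and a continuous function $\sigma$ on the unit sphere, such that the following holds. Define $\X$ by \eqref{const}, \eqref{X}, and put $z=|x|-\X (t,x/|x|)$. Then, as $t\to \infty$,
\begin{description}
\item[(i)] $\sup_{x\ne 0}|u(t,x)-\Phi (z)|\to 0$;
\item[(ii)] $|u(t,x)-\Phi (z)|\le Ct^{-1/2-\varepsilon}(1+e^{-\lambda z})$ for all $x\ne 0$;
\item[(iii)] for each $\theta \in (0,1)$, uniformly on the set where $u(t,x)=\theta$,
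$$
|x|=\X (t,x/|x|)+\Phi^{-1}(\theta )+O(t^{-1/2-\varepsilon}).
$$
\end{description}
\end{teo}

{\it Proof}. Choose $M>0$ with $f'\ge -M$, and put $g(u)=u+f(u)/M$. Then $g$ satisfies $(**)$, with $b=1$ and $m=1+f'(0)/M$.

Let $\Theta$ be the subordinator with the Laplace exponent $\Psi$. It is strictly increasing, so its inverse $E(t)=\inf \{r:\Theta (r)>t\}$ is continuous. Let $\mathcal B$ be the Brownian motion with the generator $\Delta$, and let $\mathcal R$ be an exponential variable with rate $M$. We take $\Theta ,\mathcal B,\mathcal R$ independent; from now on $\E$ and $\PP$ refer to them. Let $J$ be the law of $(\Theta (\mathcal R),\mathcal B(\mathcal R))$, and let
\begin{equation}\label{h}
h(t,x)=\E \bigl[e^{-ME(t)}u_0\bigl(x-\mathcal B(E(t))\bigr)\bigr].
\end{equation}
Comparing Laplace transforms, we see that $\int_0^\infty \PP [\Theta (r)\in d\tau ]\,dr=\varkappa (\tau )\,d\tau$. Hence $\Theta (\mathcal R)$ has a density. As $\mathcal B(\mathcal R)$ is Gaussian given $(\Theta ,\mathcal R)$, the law $J$ has a density too.

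The Laplace transform of $J$ in $\tau$ is the kernel of $M(M+\Psi (p)-\Delta )^{-1}$. From $\int_0^\infty e^{-pt}\PP [E(t)>r]\,dt=p^{-1}e^{-r\Psi (p)}$ we get $\widetilde h=\K (p)(M+\Psi (p)-\Delta )^{-1}u_0$. The operator $M+\Psi (p)-\Delta$ is injective on tempered distributions. Therefore \eqref{LT} is equivalent to the validity of \eqref{ren} almost everywhere.

We have $0\le h\le \E e^{-ME(t)}=\PP [\Theta (\mathcal R)>t]$. So the right-hand side of \eqref{ren} preserves the class of functions with values in $[0,1]$. It is a contraction in the norm $\|e^{-pt}u\|_\infty$ when $\Psi (p)>f'(0)$. This gives existence and uniqueness. The solution is continuous, since $h$ is continuous and $J$ is integrable.

Let us check the rest of $(**)$, for any unit vector $e$ and $\mathbf c=ce$. If $|\theta |^2<M+\Psi (p)$, then
$$
m\iint e^{\theta \cdot \xi -p\tau}J=\frac{M+f'(0)}{M+\Psi (p)-|\theta |^2}.
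$$
By \eqref{disp}, this equals 1 at $(\theta ,p)=(\lambda e,c\lambda )$ and is finite nearby. Differentiating at that point, we get
$$
\iint \xi \widehat J=\frac{2\lambda e}{M+f'(0)},\qquad \bar\tau =\frac{\Psi'(c\lambda )}{M+f'(0)},\qquad
\iint (e\cdot \xi -c\tau )^2\widehat J=\frac{2-c^2\Psi''(c\lambda )}{M+f'(0)}.
$$
Thus $\xi -\tau \mathbf c$ is centered, and the constants $D$ in \eqref{D} and \eqref{disp} agree. Next choose $\lambda_1>\lambda$ and $p<c\lambda$ with $\Psi (p)>\lambda_1^2$. Since $\PP [E(t)>r]\le e^{pt-r\Psi (p)}$, we have
\begin{equation}\label{hb}
h(t,x)\le Ce^{-\theta \cdot x}\,\E e^{\lambda_1^2E(t)}\le Ce^{pt-\theta \cdot x},\qquad |\theta |=\lambda_1.
\end{equation}
So $h\le Ce^{pt-\lambda_1|x|}$, and $(**)$ holds uniformly in $e$.

By rotation invariance, the normalized density $\widehat J$ and the profile $\Phi$ of Theorem 1 can be taken the same for all $e$. Evaluate Proposition 2 at the point $\sqrt t\,e_1$ of the normalized frame, which corresponds to $(ct+\sqrt{Dt})e$. It shows that $a=a(e)$ is a uniform limit of continuous functions of $e$. Being positive, $a(e)$ is bounded away from zero. Hence $\sigma (e)$ is continuous and, by the Remark, \eqref{main} is uniform in $e$. This proves (ii) when $||x|-ct|\le t^\varepsilon$. If $|x|>ct+t^\varepsilon$, both $u$ and $\Phi (z)$ are $O(t^{-\infty})$, by \eqref{apr} and \eqref{W}. If $|x|<ct-t^\varepsilon$, the right-hand side of (ii) exceeds 1.

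Behind the front we use the standard reflection argument (cf. \cite{RRR}). Let $u_0$ vanish for $|x|\ge r_0$. Fix $e$ and $r_1\ge r_0$, and let $x^*$ be the mirror image of $x$ in the hyperplane $e\cdot x=r_1$. The property
$$
\phi (x)\ge \phi (x^*)\qquad \text{whenever }e\cdot x\le r_1
$$
holds for $u_0$. It is preserved by convolution with $\Gamma_r$, by composition with $g$, by sums and mixtures, and by limits. So it holds for the successive approximations to \eqref{ren}, and hence for $u(t,\cdot )$. It follows that
$$
u(t,re)\ge u(t,r'e),\qquad 0\le r\le r',\quad r'\ge 2r_0.
$$
Take $r'=\X (t,e)-N$ and use (ii). In the region $z\le -N$, both $u$ and $\Phi (z)$ then lie between $\Phi (-N)-o(1)$ and 1. In the region $z\ge -N$ their difference tends to zero uniformly. Letting $N\to \infty$, we obtain (i).

It remains to study $\Phi$. The equation \eqref{tw} reads $\Phi =J_1*g(\Phi )$, where
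$$
J_1(y)=\E \bigl[(4\pi \mathcal R)^{-1/2}e^{-(y+c\Theta (\mathcal R))^2/4\mathcal R}\bigr]
$$
is positive, bounded and continuous. Since $-dg(\Phi )$ is a probability measure, $\Phi'=J_1*dg(\Phi )$ is negative, bounded, continuous and integrable. By (i), $z$ stays bounded on the set where $u=\theta$. Then (ii) and the inequality $\Phi'<0$ give (iii).

The equation \eqref{tw} also says that $\Phi =M(M-\mathcal A)^{-1}g(\Phi )$, where $\mathcal A$ is the generator of the L\'evy process $c\Theta -e\cdot \mathcal B$. Thus $\mathcal A\Phi +f(\Phi )=0$ in the sense of distributions. By Fubini's theorem this is \eqref{prof}. The last two terms in \eqref{prof} are continuous, so that $\Phi \in C^2$. $\qquad \blacksquare$

\medskip
For the Caputo derivative of order $\alpha$ we have $\Psi (p)=p^\alpha$, and \eqref{disp} gives
$$
\lambda =\Bigl(\frac{\alpha f'(0)}{2-\alpha}\Bigr)^{1/2},\qquad c=\frac1\lambda \Bigl(\frac{2f'(0)}{2-\alpha}\Bigr)^{1/\alpha},\qquad D=\frac{(2-\alpha )c}{2\lambda}.
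$$
The same proof applies to the ordinary derivative, with $\Psi (p)=p$, $\Theta (r)=r$, $\varkappa =1$, and with $c\Phi'$ as the middle term in \eqref{prof}. For $u_t=\Delta u+u-u^2$ it places the front at $2t-\frac{n+2}2\log t+\sigma (e)-(n+2)\sqrt{\pi /t}$.

\medskip
These results also describe a branching version of the renewal process of \cite{MNV} and \cite[Section 4]{K}. Let $n=1$ and $M=1$. A particle starts at the origin and follows the subdiffusion $\mathcal B(E(t))$ until the time $\Theta (\mathcal R)$. Its survival probability $\E e^{-E(t)}$ is the relaxation function of $\DK$. At death it is replaced by two particles, which independently do the same from its last position. Let $\mathcal M_t$ be the position of the rightmost particle at time $t$.

\begin{cor}
Suppose that $(*)$ holds, and let $c,\lambda ,D,\Phi$ correspond to $f(u)=u-u^2$. There is $\sigma \in \mathbb R$ such that, locally uniformly in $z$,
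$$
\PP \Bigl[\mathcal M_t>ct-\frac3{2\lambda}\log t+\sigma -\frac{3\sqrt\pi}{\lambda^2\sqrt{Dt}}+z\Bigr]=\Phi (z)+O(t^{-1/2-\varepsilon}).
$$
In particular, $\mathcal M_t-ct+\frac3{2\lambda}\log t$ converges in distribution.
\end{cor}

{\it Proof}. Condition on the first branching. The function $u(t,x)=\PP [\mathcal M_t>x]$ satisfies \eqref{ren} with $g(u)=2u-u^2$, with $J$ as above, and with $h$ given by \eqref{h} for $u_0=1_{(-\infty ,0)}$. We have $h\le 1$, and \eqref{hb} holds for $\theta =\lambda_1$. These two bounds give $(**)$ for $e=1$, and Theorem 1 applies. $\qquad \blacksquare$

\medskip
Theorem 1 requires no symmetry of $J$. After a rescaling of $u$, it applies to the epidemic model of Diekmann and Thieme \cite{D1,D2,T}, where $g(u)=R_0(1-e^{-u})$ with $R_0>1$, for any space-time infection kernel and initial infection satisfying $(**)$.

\end{document}
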